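\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Randomized Algorithms for Generalized and Weighted Reordering Buffers: A Memory-based Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study generalized reordering buffer management, introduced by Azar, Englert, Gamzu, and Kidron (STACS 2014). Colored requests arrive online and wait in a buffer of size $b$ until one of $k$ servers is moved to their color. The goal is to minimize the cost of the moves. The problem contains both paging ($b=1$) and reordering buffer management ($k=1$).

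We determine the randomized competitive ratio, up to constant factors, in two settings. For unit costs and all $k$ and $b$, it is $\Theta(\log k+\log\log b)$. The best previous upper bounds were $O(\sqrt b\log k)$ and $O(k^2\log b)$. For one server and arbitrary color costs, it is $\Theta(\log\log b)$. The best previous upper bounds were $O(\log b/\log\log b)$ and $O((\log\log b\gamma)^2)$, where $\gamma$ is the ratio of the largest cost to the smallest. Both algorithms adapt an idea of Turoczy and Lin from multi-level aggregation: each color remembers an earlier allocation together with a timer, and only the events that this memory failed to anticipate are charged directly to the optimum.
\end{abstract}

\section{Introduction}

Switching a machine between kinds of work is often expensive. A paint shop changes color, a graphics card changes state, and a cache loads a page. Two standard remedies are to keep several configurations ready, as in paging \cite{F91}, and to reorder the work with a small buffer \cite{RSW02}. For unit costs, the optimal randomized guarantee for each remedy alone is known. This paper finds it for the two together, and for a buffer whose switching costs vary.

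\subsection{Generalized Reordering Buffer Management}

There are $k$ servers and a finite set $\mathcal C$ of colors with weights $w_c>0$. The servers start on $k$ distinct colors that are never requested. Moving a server to color $c$ costs $w_c$. In each step one request arrives and its color is revealed. The algorithm may then move servers. A request is served as soon as a server is on its color, and is \emph{pending} until then. Fewer than $b$ requests may be pending at the end of each step, and all requests must be served after the input ends. Some papers allow moves only when the buffer is full. This makes no difference, because moves can be postponed while keeping the order of service.

We write $\alg$ and $\opt$ for the costs of an online algorithm ALG and an optimal offline solution OPT. ALG is $\alpha$-competitive if $\E[\alg]\le\alpha\cdot\opt+\beta$ for every input fixed in advance, where $\beta$ does not depend on the input. Our upper bounds have $\beta=0$. In asymptotic bounds, logarithms are taken to be at least one.

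For unit weights, Azar, Englert, Gamzu, and Kidron \cite{AEGK14} gave a randomized $O(\sqrt b\log k)$-competitive algorithm and a deterministic $O(\min\{k^2\log b,kb\})$-competitive one. The two special cases have randomized ratios $\Theta(\log k)$ \cite{F91} and $\Theta(\log\log b)$ \cite{ACER11,AR13}. To our knowledge, no ratio polylogarithmic in both parameters was known.

For one server and arbitrary weights, the best known ratios are $O(\log b/\log\log b)$ \cite{AR10} and $O((\log\log b\gamma)^2)$ \cite{AIMR15}, where $\gamma=\max_cw_c/\min_cw_c$. For unbounded $\gamma$, the gap to the lower bound of $\Omega(\log\log b)$ was thus exponential.

\subsection{Our Contributions}

We close both gaps with one framework.

\subsubsection{Several servers}

\begin{theorem}\label{thm:unit}
For unit weights there is a randomized $O(\log k+\log\log b)$-competitive algorithm. For all $k$ and $b$, every randomized algorithm has ratio $\Omega(\log k+\log\log b)$.
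\end{theorem}

Section \ref{sec:unit} proves the upper bound. The lower bound is a short reduction from the two special cases, given in Appendix \ref{app:lb}.

\subsubsection{Arbitrary weights}

\begin{theorem}\label{thm:weighted}
For one server and arbitrary weights there is a randomized $O(\log\log b)$-competitive algorithm.
\end{theorem}

Section \ref{sec:weighted} proves this theorem. The ratio does not depend on $\gamma$, and it matches the lower bound for unit weights \cite{ACER11}.

\subsection{High-level Technical Overview}

\subsubsection{The $O(\log k+\log\log b)$-competitive algorithm}

Whenever the buffer is nearly full, the algorithm raises a \emph{price}, which acts as a delay cost on pending requests. Small groups of requests are handled by a fractional rule whose rounding is well concentrated. Large groups are the difficulty. Randomized paging leaves a random set of colors without a server, so the space these colors occupy is random, yet the buffer constraint must always hold.

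We reserve space for each color, and choose the reservations by an idea of Turoczy and Lin \cite{TL25}. In their algorithm for multi-level aggregation, a vertex remembers its last investment and sets a timer. A later service is \emph{anticipated} if the timer has run out and \emph{unanticipated} otherwise. Unanticipated services are charged to OPT, and they pay for the anticipated ones.

Here a color remembers its reservation from one service to the next. If its timer runs out, the color is served and the reservation is halved. If new requests outgrow the reservation first, it is doubled. A doubling certifies that requests have piled up in the buffer of OPT, unless OPT has visited the color. Every halving undoes an earlier doubling. We borrow this principle from \cite{TL25}, but none of its lemmas.

Memory keeps the reservations stable: they change only $O(1)$ times per service, amortized. We can therefore treat every change as a request to a fractional paging algorithm. A rounding lemma then bounds the space of the colors without a server with probability one.

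\subsubsection{The $O(\log\log b)$-competitive algorithm}

With weights, OPT may sit on an expensive color while ALG repeatedly leaves it to serve cheap ones. Our algorithm therefore invests a constant fraction of the weight of its current color before leaving. This investment may raise the price while the buffer is not full, so it cannot be justified when it is made. We justify it in hindsight. While OPT stays in place its buffer only grows, so a later overflow shows that ALG had nearly as many pending requests as OPT all along.

\subsection{Related Work}

\subsubsection{Reordering buffers}
R\"acke, Sohler, and Westermann \cite{RSW02} introduced the single-server problem, and Englert and Westermann \cite{EW05} gave an $O(\log b)$ ratio for arbitrary weights. We use their idea of comparing with an optimum that serves each color additionally at geometrically spaced sizes. The observation that losing a $1/\log b$ fraction of the buffer costs only a constant factor is from \cite{ACER11}. It also underlies the optimal algorithm of Avigdor-Elgrabli and Rabani \cite{AR13}. For general metrics, see \cite{ERW10,KR17}.

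\subsubsection{Aggregation and paging with delay}
Ahmadian et al.\ \cite{A26} have since improved the depth-dependent ratio of \cite{TL25} for multi-level aggregation. Our rule for small groups is a variant of the fractional acknowledgment algorithm of \cite{BJN07}; a related covering approach to buffers appears in \cite{ACER12}. Feeding the events of a single-color algorithm to a paging algorithm follows Gupta, Kumar, and Panigrahi \cite{GKP20}; see \cite{NT26} for recent work on paging with delay. Those delay models have no hard limit on the number of pending requests. Lemma \ref{lem:paging} is a form of finely competitive paging \cite{BBK99,BBN10}. The rebalancing in Appendix \ref{app:round} follows the technique of \cite{BBN12}.

\section{The $O(\log k+\log\log b)$-competitive Algorithm}\label{sec:unit}

In this section we prove the upper bound of Theorem \ref{thm:unit}. Set
\[
\ep=\frac1{10\log_2(2b)},\qquad h=\max\{1,\lfloor\ep^3b/k\rfloor\},\qquad K=\log_2\frac{8k}{\ep^3}=O(\log k+\log\log b).
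\]
Let $R$ be the smallest power of two with $hR\ge2b$. Then $hR<4b$ and $R\le2^K$.

Both of our algorithms keep a deterministic record, the \emph{ledger}, described in Algorithm \ref{alg:ledger} for arbitrary weights. It has a price $y$, initially zero. The requests of each color are grouped into \emph{packets} of $h$. The packet being filled is \emph{open}, and a filled packet is \emph{complete}.

Each packet has a \emph{progress}, which starts at zero and grows only while the packet is open. For a request $j$, let $g_j$ be the progress its packet has made since $j$ arrived. The request is \emph{active} if its packet is open and $g_j<1$. For each color $c$, let $a_c$ be the number of active requests, and put
\[
L_c=\sum_{j\text{ active}}(1-g_j),\qquad i_c=\frac1{100}\sum_{j\text{ active}}(g_j+\ep).
\]
Color $c$ also stores a count $n_c$ of complete packets, a \emph{reservation} $r_c\in\{0,1,2,4,\dots,R\}$, and a timer $\tau_c$. All three start at zero.

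\begin{algorithm}[ht]
\caption{The ledger}\label{alg:ledger}
\begin{algorithmic}[1]
\Procedure{Record}{$c$}
\State add the new request to the open packet of $c$
\If{this packet has $h$ requests}
\State declare it complete, open an empty packet, and set $n_c\gets n_c+1$
\If{$n_c>r_c$ and $r_c<R$} $r_c\gets\max\{1,2r_c\}$ \Comment{unanticipated event}
\EndIf
\EndIf
\EndProcedure
\Procedure{RaisePrice}{} \Comment{$y$ grows continuously; rates are per unit of $y$}
\For{every color $c$ in parallel}
\State increase the progress of its open packet at rate $i_c/w_c$, and $\tau_c$ at rate $hr_c$
\If{$\tau_c=w_c$} $n_c\gets0$, $\tau_c\gets0$, $r_c\gets\lfloor r_c/2\rfloor$ \Comment{anticipated event, or \emph{flush}}
\EndIf
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{definition}[Spending, suspension]
The \emph{spending rate} of $c$ is $s_c=i_c+hr_c$. We call $i_c$ its \emph{investment rate}. To \emph{suspend} $c$ is to discard its open packet, set $n_c=0$, stop its timer, and stop recording its requests until it is resumed. A suspended color has $s_c=0$. Suspension is used only in Section \ref{sec:weighted}.
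\end{definition}

\begin{definition}[Orders]
Every packet draws an independent uniform $\theta\in[0,1)$. It issues an \emph{order} for its color whenever its progress crosses a point of $\theta+\mathbb Z$. A request is \emph{missed} if its packet has issued no order since the request arrived. Orders do not affect the ledger.
\end{definition}

For the rest of this section the weights are one, except in Lemma \ref{lem:charge}. We next describe how the servers are placed.

The algorithm keeps a vector $u\in[0,1]^{\mathcal C}$ with $\sum_c(1-u_c)=k$. Initially $u_c=0$ on the starting colors and $u_c=1$ elsewhere. At every event of a color $c$, of either kind, it runs the following process for one unit of auxiliary time. The coordinate $u_c$ decreases at rate $u_c$. Every other coordinate with $u_{c'}<1$ increases at rate $\lambda(u_{c'}+1/k)$, where $\lambda$ is chosen to keep the sum constant. We define
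\[
U=\sum_{\text{events}}(\text{value of $u_c$ just before the event, where $c$ is its color}).
\]
The next lemma, proved in Appendix \ref{app:round}, rounds $u$.

\begin{lemma}\label{lem:round}
One can maintain online a random set $Z\subseteq\mathcal C$, independent of the orders, such that after each event:
\begin{enumerate}
\item $|\mathcal C\setminus Z|\le k$, and $\Pr[c\in Z]\le2u_c$ for every $c$;
\item $\sum_{c\in Z}r_c\le6\sum_cu_cr_c$ with probability one.
\end{enumerate}
Initially $Z$ consists of the colors without a server. The expected total number of insertions into and deletions from $Z$ is $O(U)$.
\end{lemma}

Algorithm \ref{alg:unit} keeps a server on every color outside $Z$. A \emph{round trip} to $c$ moves some server to $c$ and back, at cost at most two. The price is controlled by the deterministic \emph{nominal occupancy}
\[
N=\sum_cL_c+6h\sum_cu_cr_c .
\]

\begin{algorithm}[ht]
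\caption{Unit weights: handling a request of color $c$}\label{alg:unit}
\begin{algorithmic}[1]
\State \textsc{Record}$(c)$
\While{$N>(1-\ep)b$} \textsc{RaisePrice}
\EndWhile
\If{$b$ requests are pending} make a round trip to $c$ \Comment{a \emph{repair}}
\EndIf
\Statex \textbf{At every order:} make a round trip to its color.
\Statex \textbf{At every event of a color $c'$:} if it is a flush and $c'\in Z$, make a round trip to $c'$. Then update $u$, $Z$, and the servers.
\Statex \textbf{When the input ends:} visit every color that has a pending request.
\end{algorithmic}
\end{algorithm}

The loop terminates, since a long enough rise in price leaves no active request and no reservation. The algorithm is feasible: if $b$ requests are pending, one of them is the new request, and the repair serves it.

Let $I=\int\sum_ci_c\,dy$ be the total investment. The analysis has two parts, proved in Sections \ref{sec:ub} and \ref{sec:charge}.

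\begin{lemma}\label{lem:alg}
$\E[\alg]=O(I+U+\opt)$.
\end{lemma}

\begin{lemma}\label{lem:opt}
$I+U=O(K)\cdot\opt$.
\end{lemma}

Together they give the upper bound of Theorem \ref{thm:unit}. We first record three properties of the ledger that hold for arbitrary weights. The first two are immediate from the definitions.

\begin{observation}\label{obs:light}
$100i_c+L_c=(1+\ep)a_c\le2(h-1)\le\ep b/k$.
\end{observation}

\begin{observation}\label{obs:res}
$n_c\le r_c$ unless $r_c=R$. Between two events of $c$, its timer advances by at most $w_c$.
\end{observation}

\begin{observation}\label{obs:random}
The expected total weight of the orders is $I$. Request $j$ is missed with probability $\max\{0,1-g_j\}$. If a fixed family of packets contains $\mu\le b$ missed requests in expectation, then it contains at least $\mu+\ep b$ with probability at most $b^{-2}$.
\end{observation}

The first two statements hold because $\theta$ is uniform. For the third, there is no randomness if $h=1$. Otherwise $h\le\ep^3b$, and the packets contribute independent variables in $[0,h]$. The Chernoff bound gives probability at most
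\[
\exp\left(-\frac{(\ep b)^2}{h(2\mu+\ep b)}\right)\le\exp\left(-\frac1{3\ep}\right)\le b^{-2}.
\]

\subsection{Upper-bounding ALG}\label{sec:ub}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Orders cost at most $2I$ in expectation. By Lemma \ref{lem:round}, following $Z$ and making the round trips at flushes cost $O(U)$ in expectation. The final visits cost at most $\opt$, since OPT visits every requested color.

It remains to bound the repairs. Consider the moment after the loop, when $N\le(1-\ep)b$. Lemma \ref{lem:round} gives $h\sum_{c\in Z}r_c<b$, so every $c\in Z$ has $r_c<R$ and hence $n_c\le r_c$. Colors outside $Z$ have nothing pending. For $c\in Z$, every packet completed before the last flush of $c$ has been served. So complete packets contain at most $6h\sum_cu_cr_c$ pending requests.

A pending request in an open packet is missed, and the expected number of these missed requests is $\sum_cL_c$. A repair therefore requires that number to exceed its mean by at least $\ep b$. It also requires that the color $c$ of the new request lie in $Z$. These two events are independent. Hence a repair has probability at most $2u_c/b^2$, and it is impossible if $r_c=R$.

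Between two events of $c$, the coordinate $u_c$ does not decrease. If $r_c<R$, at most $h(R+1)\le5b$ requests of color $c$ arrive in that time. The same bound holds before the first event and after the last. We bound $u_c$ by its value at the next event of $c$, or by one if there is none. The expected number of repairs is then at most $(10/b)(U+\opt)$.
\end{proof}

\subsection{Charging Scheme against OPT}\label{sec:charge}

We order each step as follows: the request is recorded, OPT makes its moves, and then the price is raised. A color is \emph{covered} while OPT has a server on it. Let $o_c$ be the number of requests of color $c$ pending in OPT, and let $o=\sum_co_c$. Then $o<b$ whenever the price rises.

Let $v_c$ be the number of moves of OPT to $c$, so that $\opt=\sum_cw_cv_c$. An \emph{absence} of $c$ is a maximal time interval in which $c$ is uncovered. During an absence, $o_c$ starts at zero, never decreases, and is at most $b$. A requested color has at most $v_c+1\le2v_c$ absences.

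The following lemma is shared by both algorithms.

\begin{lemma}\label{lem:charge}
Allow arbitrary weights and suspensions. For each color $c$ there is a function $E_c\ge0$ of time with $\int E_c\,dy=O(K)\,w_cv_c$ such that, whenever the price rises and $c$ is uncovered,
\[
100s_c+L_c\le(1-4\ep)o_c+E_c .
\]
\end{lemma}

\begin{proof}
It suffices to define $E_c$ on one absence $J$, with integral $O(K)w_c$. We ignore times at which $c$ is suspended, since the left side is then zero. At other times the left side equals $(1+\ep)a_c+100hr_c$. We bound the reservations and the active requests separately.

\begin{claim}\label{cl:memory}
$\int_Jhr_c\cdot\mathbf 1[hr_c>o_c/256]\,dy=O(K)w_c$.
\end{claim}

\begin{proof}[Proof of claim]
A \emph{period} is a maximal interval on which $r_c$ is constant. Each period contributes at most $w_c$, by Observation \ref{obs:res}. Fix a power of two $\rho\le R$. Periods with $r_c=\rho$ contribute only in the initial part $J'$ of $J$ in which $o_c<256h\rho$. At most $256\rho+1$ packets are completed in $J'$.

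A period with $r_c=\rho$ begins with an event of one of the two kinds. Between two unanticipated events that raise $r_c$ to $\rho$ there is a flush, after which at least $\rho/2$ packets must be completed. Between two flushes that lower $r_c$ to $\rho$ there is an unanticipated event that raises it to $2\rho$, which needs more than $\rho$ packets completed after the first flush. So $O(1)$ periods with $r_c=\rho$ meet $J'$. There are at most $K+1$ values of $\rho$.
\end{proof}

\begin{claim}\label{cl:light}
On $J$ we have $a_c\le(1-5\ep)o_c+e$ for a function $e\ge0$ with $\int_Je\,dy=O(K)w_c$.
\end{claim}

\begin{proof}[Proof of claim]
For a moment $t$, let $e_t$ be the function that is zero before $t$, and afterwards counts the active requests of color $c$ that arrived no later than $t$. These requests lie in the packet that was open at $t$. Let $\zeta$ be the progress of that packet since $t$. Each of them has $g_j\ge\zeta$, so
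\[
100w_c\,\frac{d\zeta}{dy}\ge(\zeta+\ep)e_t .
\]
Moreover $e_t=0$ once $\zeta\ge1$. Hence $\int e_t\,dy\le100w_c\ln(1+1/\ep)$.

Mark the start $t_0$ of $J$ and every moment in $J$ at which $o_c$ reaches a power of two. There are at most $1+\log_2(2b)\le2/(10\ep)$ marks. Exactly $o_c$ requests of color $c$ have arrived since $t_0$, and at most $o_c/2$ since the latest mark. Therefore
\[
a_c\le o_c+e_{t_0}\qquad\text{and}\qquad a_c\le\frac{o_c}2+\sum_{t\text{ marked}}e_t .
\]
Average these inequalities with weights $1-10\ep$ and $10\ep$. This gives the claim with $e=e_{t_0}+10\ep\sum_te_t$, whose integral is at most $300w_c\ln(1+1/\ep)$.
\end{proof}

Put $E_c=2e+102hr_c\cdot\mathbf 1[hr_c>o_c/256]$. If $r_c=0$, the inequality follows from Claim \ref{cl:light}, since $(1+\ep)(1-5\ep)\le1-4\ep$. If $r_c\ge1$, the left side is at most $102hr_c$. This is at most $E_c$ or at most $o_c/2\le(1-4\ep)o_c$.
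\end{proof}

We now return to unit weights. Let $M$ be the number of events that occur while their color is uncovered.

\begin{lemma}\label{lem:paging}
$U\le6M+4\ln(k+1)\cdot\opt$.
\end{lemma}

\begin{proof}
Let
\[
\Phi=\sum_{c\text{ uncovered}}\ln\frac{1+1/k}{u_c+1/k}.
\]
It is nonnegative and initially zero, and a move of OPT raises it by at most $\ln(k+1)$.

Consider the process run at an event of $c$. Nothing happens if $u_c=0$, so assume $u_c>0$. Let $P$ be the set of other colors with $u_{c'}<1$, and let $m=|P|-k+1$. Since $\sum_{c'\in P}(1-u_{c'})=k-1+u_c$, we have $m\ge1$ and
\[
\sum_{c'\in P}(u_{c'}+1/k)\le m+\frac{m+k-1}k\le2m .
\]
Thus $\lambda\ge u_c/(2m)$.

If $c$ is covered, at least $m$ colors of $P$ are uncovered, so $\Phi$ has derivative at most $-u_c/2$. If $c$ is uncovered, $\Phi$ has derivative at most one. In both cases
\[
u_c/2+\Phi'\le\tfrac32\cdot\mathbf 1[c\text{ is uncovered}].
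\]
The integral of $u_c$ over the process is at least half its initial value. Summing over all events gives $U/4\le\frac32M+\ln(k+1)\cdot\opt$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:opt}]
Let $Y$ be the final price and let $Q=\int\sum_{c\text{ uncovered}}hr_c\,dy$. Apply Lemma \ref{lem:charge} to the uncovered colors, and Observation \ref{obs:light} to the at most $k$ covered ones. This gives
\begin{equation}\label{eq:one}
I+\int\sum_cL_c\,dy+100Q\le(1-3\ep)bY+O(K)\cdot\opt .
\end{equation}

During an absence $J$, a color has at most $1+\int_Jhr_c\,dy$ flushes. Its unanticipated events in $J$ outnumber its flushes by at most $K+1$. Hence $M\le2Q+O(K)\cdot\opt$, and Lemma \ref{lem:paging} yields $U\le12Q+O(K)\cdot\opt$.

Between two events of $c$, the timer advances by at most one and $u_c$ does not decrease. So $\int h\sum_cu_cr_c\,dy\le U+\opt$, where the second term accounts for the time after the last event of each color. Therefore
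\begin{equation}\label{eq:two}
U+\int6h\sum_cu_cr_c\,dy\le7U+6\,\opt\le84Q+O(K)\cdot\opt .
\end{equation}
Adding \eqref{eq:one} and \eqref{eq:two} gives
\[
I+U+\int N\,dy\le(1-3\ep)bY+O(K)\cdot\opt .
\]
The price rises only while $N>(1-\ep)b$, so $\int N\,dy\ge(1-\ep)bY$. The lemma follows.
\end{proof}

\section{The $O(\log\log b)$-competitive Algorithm}\label{sec:weighted}

In this section we prove Theorem \ref{thm:weighted}. Now $k=1$, so $K=O(\log\log b)$, and the weights are arbitrary. We keep the ledger and the orders, but do not use $u$ or $Z$.

Let $F_c$ be the sum of $\max\{0,1-g_j\}$ over the requests in the $n_c$ packets of color $c$ completed since its last flush. We redefine the nominal occupancy as
\[
N=\sum_cN_c,\qquad N_c=L_c+F_c .
\]
It is the expected number of missed requests in these packets and the open ones. A flush is \emph{productive} if $n_c\ge1$ just before it.

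The server rests on a color called its \emph{home}, which is suspended in the ledger. There may be no home, as at the start, and we then write $w_{\rm home}=0$. Algorithm \ref{alg:weighted} raises the price in \emph{rounds}. The spending of a round is the integral of $\sum_cs_c$ over it.

\begin{algorithm}[ht]
\caption{One server: handling a request of color $c$}\label{alg:weighted}
\begin{algorithmic}[1]
\If{$c$ is not the home} \textsc{Record}$(c)$
\EndIf
\If{$N>(1-\ep)b$} \Comment{a round}
\While{$N>(1-\ep)b$, or both $N>b/2$ and the round has spent less than $w_{\rm home}/4$}
\State \textsc{RaisePrice}
\EndWhile
\State resume the old home
\State let the new home be a heaviest color with a productive flush in this round, if any
\State suspend the new home
\State visit each color with an order or a productive flush in this round, the new home last
\EndIf
\If{$b$ requests are pending} visit $c$ and return to the home, if any \Comment{a repair}
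\EndIf
\Statex \textbf{When the input ends:} visit every color that has a pending request.
\end{algorithmic}
\end{algorithm}

The ledger, the rounds, and the homes are deterministic. Every step ends with $N\le(1-\ep)b$, so $N\le2b\le hR$ at all times. With Observation \ref{obs:res}, this gives
\begin{equation}\label{eq:F}
F_c\le hr_c .
\end{equation}

Let $p$ denote the current color of the server of OPT. Define
\[
s=i_p+\sum_{c\ne p}s_c,\qquad S=\int s\,dy .
\]
Thus $S$ counts all spending except that on the timer of the covered color. In particular $I\le S$. Let $T$ be the total weight of the productive flushes. As before, two lemmas imply the theorem.

\begin{lemma}\label{lem:walg}
$\E[\alg]=O(S+T+\opt)$.
\end{lemma}

\begin{lemma}\label{lem:wopt}
$S+T=O(K)\cdot\opt$.
\end{lemma}

\subsection{Upper-bounding ALG}

\begin{proof}[Proof of Lemma \ref{lem:walg}]
The visits made in rounds cost at most $I+T$ in expectation, and the final visits cost at most $\opt$.

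Just before the test for a repair, every pending request is a missed request in one of the packets counted by $N$. By Observation \ref{obs:random}, a repair has probability at most $b^{-2}$. It can occur only in a step whose request was recorded, and it costs $w_c+w_{\rm home}$. We sum these two terms over all such steps.

Between rounds, every recorded request raises $N$ by one. So each home lasts for at most $b+1$ of these steps. Each home comes from its own productive flush, so the terms $w_{\rm home}$ sum to at most $2bT$.

Every recorded request of color $c$ also raises $N_c$ by one. Progress lowers $N_c$ at rate at most $hi_c/w_c$, and $h\le b$. A productive flush, together with any suspension that follows it, lowers $N_c$ by at most $2b$. No other operation lowers $N_c$, and its final value is at most $2b$. So the terms $w_c$ sum to at most $2b(I+T+\opt)$. The expected cost of repairs is therefore $O(S+T+\opt)$.
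\end{proof}

\subsection{Charging Scheme against OPT}

Let $E=\sum_cE_c$, so that $\int E\,dy=O(K)\cdot\opt$. Apply Lemma \ref{lem:charge} to every $c\ne p$, and use $F_c\le s_c$, which follows from \eqref{eq:F} and is trivial for a suspended color. Apply Observation \ref{obs:light} to $p$. Whenever the price rises, we obtain
\[
99s+N-F_p\le(1-4\ep)o+\ep b+E .
\]
Call such a moment \emph{valid} if $N\ge(1-4\ep)o+\ep b$. At valid moments,
\begin{equation}\label{eq:valid}
99s\le F_p+E .
\end{equation}

A \emph{stay} is a maximal time interval during which OPT does not move. Every round lies within one stay. A round is a \emph{parking} if its new home is $p$. It is \emph{attended} if its old home is $p$.

\begin{lemma}\label{lem:park}
The sum of $w_p$ over all parkings is $O(K)\cdot\opt$.
\end{lemma}

\begin{proof}
Fix a stay at a requested color $p$, and let $\sigma=o-(N-N_p)$. A request of another color raises $o$ by one and $N-N_p$ by at most one. Nothing else raises $N-N_p$, and $o$ does not decrease during the stay. Hence $\sigma$ is nondecreasing during the stay.

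Every parking of the stay, except possibly the last, is followed by an attended round in the same stay. In an attended round $p$ is suspended, so $N_p=0$. When the last attended round of the stay begins, $N>(1-\ep)b$ and $o<b$. Thus $\sigma<\ep b$ at that moment, and therefore at every earlier moment of the stay.

Consider an earlier attended round. While the price rises we have both $N>o-\ep b$ and $N>b/2$. The first inequality implies validity when $o\ge b/2$, and the second implies it when $o<b/2$. Since $F_p=0$, inequality \eqref{eq:valid} bounds the spending of the round by the integral of $E$ over it.

Such a round either spends at least $w_p/4$ or ends with $N\le b/2$. In the second case it raises $\sigma$ by at least $(1/2-\ep)b\ge0.4b$. This happens at most five times in the stay, because $-2b\le\sigma<0.1b$. So the parkings of the stay have total weight at most $7w_p+4\int E\,dy$, where the integral is over the stay. OPT paid $w_p$ to begin the stay. Summing over stays proves the lemma.
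\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wopt}]
Write $T=T_{\rm in}+T_{\rm out}$, according to whether the flushed color is covered or uncovered at the time of the flush. A \emph{cycle} of $c$ is the interval from one flush of $c$, or from the start of the input, to the next flush or the end of the input. The timer advances by at most $w_c$ in a cycle, and by exactly $w_c$ if the cycle ends in a flush.

Consider a cycle that ends in a flush counted by $T_{\rm out}$. Either $c$ was uncovered throughout, so that the timer spending $w_c$ is counted in $S$, or OPT left $c$ during the cycle. Hence
\begin{equation}\label{eq:out}
T_{\rm out}\le S+\opt .
\end{equation}

No request arrives during a round, so a round has at most one productive flush of $p$. If it has one and is not a parking, its new home is an uncovered color that is at least as heavy and also had a productive flush. By Lemma \ref{lem:park} and \eqref{eq:out},
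\begin{equation}\label{eq:in}
T_{\rm in}\le T_{\rm out}+O(K)\cdot\opt\le S+O(K)\cdot\opt .
\end{equation}

Next, by \eqref{eq:F}, each cycle contributes at most $w_p$ to $\int F_p\,dy$. A cycle in which $F_p>0$ during a stay at $p$ either ends in a productive flush during that stay, or is still running when the stay ends. Thus $\int F_p\,dy\le T_{\rm in}+\opt$. By \eqref{eq:valid}, the valid moments contribute at most $T_{\rm in}/99+O(K)\cdot\opt$ to $S$.

Every moment with $N>(1-\ep)b$ is valid. So the other moments occur only while their round has spent less than $w_{\rm home}/4$. Each home is the old home of at most one round and comes from its own productive flush. These moments therefore contribute at most $T/4$ to $S$. Using \eqref{eq:out} and \eqref{eq:in}, we obtain
\[
S\le\frac{T_{\rm in}}{99}+\frac T4+O(K)\cdot\opt\le\left(\frac1{99}+\frac12\right)S+O(K)\cdot\opt .
\]
Hence $S=O(K)\cdot\opt$, and the same bound follows for $T$.
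\end{proof}

\section{Conclusion}

A remembered reservation and a timer for each color lead to optimal randomized ratios for reordering buffers, both with many servers and with arbitrary weights. We have not settled the common generalization with $k\ge2$ servers and arbitrary weights. Lemma \ref{lem:charge} holds in that setting, but the rounding and the argument for Lemma \ref{lem:park} would both need to be extended. The deterministic ratio for several servers also remains open, and we have not analyzed running times.

\appendix

\section{Proof of Lemma \ref{lem:round}}\label{app:round}

We first remove from $u$ the small mass on the largest reservations, and then round what remains. Let $m=|\mathcal C|-k=\sum_cu_c$. This is a positive integer unless the input is empty.

\subsection*{Trimming}

Sort the colors by decreasing $r_c$, breaking ties in a fixed way. Obtain $\hat u$ from $u$ by deleting the first $1/2$ unit of mass in this order. Put $q_c=\min\{1,2\hat u_c\}\le2u_c$, and write $q(G)=\sum_{c\in G}q_c$. The vector $q$ has three properties.

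First, $q(\mathcal C)\ge m$. Suppose that $a$ colors have $\hat u_c\ge1/2$ and that the others have total $\hat u$-mass $x$. Then $q(\mathcal C)=a+2x$ and $a+x\ge m-1/2$. If $a<m$, this gives $2x\ge2(m-a)-1\ge m-a$.

Second, if $q_c>0$, then the colors up to and including $c$ have $u$-mass above $1/2$. Consequently
\begin{equation}\label{eq:max}
r_c\le2\sum_{c'}u_{c'}r_{c'} .
\end{equation}

Third, an event of $c$ changes $q$ by $O(u_c)$ in $\ell_1$ norm. Indeed, changing one coordinate of $u$ by $\delta$ changes the deleted vector by at most $2\delta$, and hence $q$ by at most $6\delta$. The event changes $u$ by at most $2u_c$. We can move $c$ in the sorted order by lowering its coordinate to zero, moving it, and raising the coordinate again.

\subsection*{Rounding}

Partition $\mathcal C$ into \emph{groups} of colors with equal $r_c$. Represent the random set $Z$ as a step function of a uniform $\omega\in[0,1]$, which the algorithm draws once. Call $Z$ \emph{balanced} for $q$ if $\Pr[c\in Z]=q_c$ for all $c$, and if always
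\[
\lfloor q(G)\rfloor\le|Z\cap G|\le\lceil q(G)\rceil
\]
both for every group $G$ and for $G=\mathcal C$. Initially $q=u$ is integral, so the initial set is balanced.

A balanced set has $|Z|\ge m$, which gives the first assertion of the lemma. For the second, let $\rho^*$ be the largest reservation of a color with $q_c>0$. Positive reservations are powers of two, so \eqref{eq:max} gives
\[
\sum_{c\in Z}r_c\le\sum_cq_cr_c+2\rho^*\le6\sum_cu_cr_c .
\]

\begin{claim}\label{cl:balance}
If one coordinate $q_c$ changes by $\delta$, balance can be restored with at most $13\delta$ insertions and deletions in expectation.
\end{claim}

\begin{proof}
Insert or delete $c$ on a set of outcomes of measure $\delta$, so that the marginals are correct. Define the \emph{defect} of $G$ as the expected distance of $|Z\cap G|$ from $[\lfloor q(G)\rfloor,\lceil q(G)\rceil]$, using the new $q$. The old count can be brought into this interval by an expected change of $\delta$, and we have changed it by $\delta$. So the defect is at most $2\delta$ for $\mathcal C$ and for the group $G_0$ of $c$. It is zero for the other groups.

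Suppose $G$ has positive defect. The mean of $|Z\cap G|$ is $q(G)$. So if some outcomes lie above $\lceil q(G)\rceil$, others lie strictly below it, and symmetrically for $\lfloor q(G)\rfloor$. Pair as large a measure of these outcomes as possible. Each pair $(Z_1,Z_2)$ has $|Z_1\cap G|\ge|Z_2\cap G|+2$. Moving an element of $G\cap(Z_1\setminus Z_2)$ from $Z_1$ to $Z_2$ preserves the marginals, and lowers the defect by at least the measure of the pairs. Each repetition lowers the largest count or raises the smallest, so finitely many repetitions remove the defect.

Do this first for $G=\mathcal C$. In each pair, take the element from a group in which $Z_1$ has more elements than $Z_2$. By convexity, this does not increase the defect of that group. The cost is at most $2\cdot2\delta$.

Then do it for $G=G_0$. The sizes of $Z_1$ and $Z_2$ now differ by at most one, so $Z_2$ has more elements than $Z_1$ in some other group. Move one such element back from $Z_2$ to $Z_1$. This preserves both sizes and creates no defect in that group. The cost is at most $4\cdot2\delta$.
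\end{proof}

At an event of $c$, lower $q_c$ to zero, move $c$ to its new group, and then set the coordinates to their new values one at a time. Only the final set is implemented. By Claim \ref{cl:balance} and the third property of $q$, the expected number of changes is $O(u_c)$. Summing over events proves the lemma. \qed

\section{Proof of the Lower Bound in Theorem \ref{thm:unit}}\label{app:lb}

We use two published results. Every randomized paging algorithm with cache size $k$ has ratio at least $1+\frac12+\dots+\frac1k$ \cite{F91}. Every randomized algorithm for one server, unit weights, and buffer size $b$ has ratio $\Omega(\log\log b)$ \cite{ACER11}. It suffices to transfer each bound to arbitrary $k$ and $b$.

For the first, replace every request of a paging instance by $b$ consecutive requests of the corresponding color. Any feasible algorithm has a server on that color at some point during the block. It therefore yields an online paging algorithm of no greater cost. Conversely, the paging optimum is feasible for the new instance.

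For the second, take a single-server instance and add $k-1$ new colors. Before each original request, insert $b$ requests of each new color. The optimum grows by at most $k-1$.

Given an algorithm ALG with $k$ servers, define a single-server algorithm as follows. It moves to an original color whenever ALG moves a server there. It also moves when an original request arrives on a color where ALG has a server and it does not. It serves every original request no later than ALG does, so it is feasible.

ALG must move between any two moves of the second kind. Otherwise it would keep a server on each new color throughout the inserted block between them. Its remaining server would be on the same original color at both moments, and the second move would not occur. ALG also moves before the first such move. So the single-server algorithm costs at most $2\,\alg$, and the bound transfers. \qed

\end{document}
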